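\documentclass[oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zhat}{{\widehat{\mathbb Z}}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}

\numberwithin{equation}{section}

\begin{document}

\title[Completely decomposable Jacobians with typical factors]{Completely decomposable Jacobians\\ with typical elliptic factors}
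\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ekedahl and Serre asked whether the genus of a curve is bounded if its Jacobian is isogenous to a product of elliptic curves. We exhibit a set of elliptic curves over $\Q$, of density one, for which the answer is affirmative over number fields of bounded degree. If the curve and the isogeny are defined over a field of degree $d$ and the factors belong to this set, then the genus is $O(d^{10})$, whatever the heights and multiplicities of the factors and the degree of the isogeny. Over $\C$, we show that a product of $g\geq 2$ members of the set with distinct $j$-invariants is isogenous to a hyperelliptic Jacobian if and only if $g=2$.
\end{abstract}

\subjclass[2020]{14H40, 11G05, 11G30, 14K02, 14K25}

\maketitle

\section{Introduction}

Let $C$ be a curve of genus $g\geq 2$ in characteristic $0$. Its Jacobian is called \emph{completely decomposable} if it is isogenous to a product of elliptic curves. Ekedahl and Serre \cite{ES93} asked whether the genus of such a curve is bounded. They gave an example of genus $1297$, and Auffarth \cite{Auf26} has recently found one of genus $1777$. No bound is known even if the curve and the isogeny are required to be defined over $\Q$.

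Over a fixed finite field the genus is bounded (see \cite{Ser97} and \cite{EHR14}), but this does not lift to number fields, since $C$ may have bad reduction at all small primes. Building on work of Kukulies \cite{Kuk10} over function fields, Chen, Lu, and Zuo obtained the following.

\begin{theorem}[\cite{CLZ17}]\label{theorem: CLZ}
Let $C$ be defined over a number field $L$ of degree at most $d$. Its genus $g$ is bounded in terms of $c$, $d$, and $h$ in each of the following cases:
\begin{enumerate}[i)]
\item $\Jac(C)$ has an isogeny of degree at most $c$ to $E^g$, where $E/L$ has Faltings height at most $h$ and satisfies Sato--Tate equidistribution.
\item $\Jac(C)$ has an isogeny of degree at most $c$ to a product of CM elliptic curves over $L$.
\item $\Jac(C)$ is isogenous to a power of a CM elliptic curve over $L$.
\end{enumerate}
\end{theorem}

In each case the factors range over finitely many $j$-invariants. In this article we bound the genus when they range over almost all elliptic curves over $\Q$.

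Every elliptic curve $E$ over $\Q$ has a unique equation $y^2=x^3+ax+b$ with $a,b\in\Z$ and $\gcd(a^3,b^2)$ free of twelfth powers. Set
$$
H(E)=\max(|a|^3,b^2)\,,\qquad D(E)=4a^3+27b^2\,,
$$
and let $s(E)$ be the product of the primes $p\geq 5$ that divide $D(E)$ exactly once. We call $E$ \emph{typical} if:
\begin{enumerate}[(T1)]
\item $s(E)>1$ and $E$ is a Serre curve, that is, its adelic Galois image has index $2$ in $\GL_2(\Zhat)$.
\item $s(E)\nmid D(E')$ for every elliptic curve $E'$ over $\Q$ with $H(E')\leq H(E)$ and $j(E')\neq j(E)$.
\end{enumerate}
When elliptic curves are ordered by $H$, the typical ones have density one (Proposition~\ref{proposition: density}). Our main result is the following.

\begin{theorem}\label{theorem: main}
Let $C$ be a curve of genus $g\geq 2$ over a number field $L$ of degree $d$. Suppose that $\Jac(C)$ is isogenous over $L$ to a product of twists of elliptic curves $E_1,\dots,E_g$ defined over $\Q$, not necessarily distinct.
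\begin{enumerate}[i)]
\item If all the $E_i$ are typical, then $g\leq 3\cdot 10^{19}\,d^{10}$.
\item More generally, if $E_1,\dots,E_k$ are typical and $H(E_{i'})\leq H(E_i)$ whenever $i\leq k<i'$, then $k\leq 3\cdot 10^{19}\,d^{10}$.
\end{enumerate}
\end{theorem}

For hyperelliptic curves we can dispense with the field of definition, provided that the factor of largest height has small multiplicity.

\begin{theorem}\label{theorem: hyperelliptic}
Let $E$ be typical, let $1\leq r\leq 3$, and let $B$ be a product of elliptic curves $E'$ over $\Q$ with $H(E')\leq H(E)$ and $j(E')\neq j(E)$. If $E^r\times B$ is isogenous over $\C$ to the Jacobian of a hyperelliptic curve of genus $g$, then $g\leq 2r$.
\end{theorem}

These results do not answer the question of Ekedahl and Serre in full. They say nothing when the factor of largest height is not typical, and the bound of Theorem~\ref{theorem: main} depends on the degree of a field over which the Jacobian splits.

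Both proofs start from the result of \S\ref{section: typical}: the torsion of a typical curve is independent, up to a bounded index, of the torsion of all other typical curves and all curves of smaller height, taken together. Independence was known for almost all tuples of a fixed length \cite{Jon13}, and for certain curves with pairwise coprime discriminants \cite{DHR16}. We need it for every tuple, of any length, drawn from one set.

Theorem~\ref{theorem: main} is proved in \S\ref{section: number fields}. Independence restricts how the factors can be glued inside a Jacobian. This principle underlies the criterion of Frey and Kani \cite{FK91} in genus $2$, and Fit\'e, Florit, and Guitart \cite{FFG22} used it to exclude products of two CM elliptic curves. It does not restrict the gluing of a factor to other copies of itself. To handle those, we reduce $C$ at a prime dividing $s(E_i)$ and show that the nodes of the special fiber give rise to maps $C\to E_i$ of degree $O(d^5)$. The inequality of Castelnuovo and Severi then bounds the number of independent such maps.

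Theorem~\ref{theorem: hyperelliptic} is proved in \S\ref{section: hyperelliptic}. We let $E$ vary over a modular curve while $B$ stays fixed. Galois conjugation produces more zeros of certain theta constants than their weight allows. Hence the Jacobian moves in a hyperelliptic family, and Pirola's rigidity theorem \cite{Pir89} applies. Large Galois orbits were used by Masser and Zannier \cite{MZ20} to find abelian varieties isogenous to no Jacobian, one dimension at a time. Here the count of zeros is independent of $g$.

\begin{corollary}\label{corollary: distinct}
Let $A$ be a product of $g\geq 2$ typical elliptic curves with distinct $j$-invariants.
\begin{enumerate}[i)]
\item $A$ is isogenous over $\C$ to a hyperelliptic Jacobian if and only if $g=2$.
\item If $A$ is isogenous over $\C$ to the Jacobian of a curve defined over a number field $L$ of degree $d$, then $g\leq 3\cdot 10^{19}\,d^{10}$.
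\end{enumerate}
\end{corollary}

For $i)$, apply Theorem~\ref{theorem: hyperelliptic} with $r=1$ to a factor of largest height. Conversely, two nonisomorphic elliptic curves can be glued along their $2$-torsion into a Jacobian \cite[Prop.~3]{HLP00}. For $ii)$, the factors are pairwise geometrically nonisogenous by Proposition~\ref{proposition: independence}. Thus each $\Hom(E_i,\Jac(C))$ has rank $1$, and $G_L$ acts on it by a character of order at most $2$. So $\Jac(C)$ is isogenous over $L$ to a product of twists of the $E_i$, and Theorem~\ref{theorem: main} applies.

\subsection*{Notation and terminology}
We fix $\Qbar\subseteq\C$ and write $G_L$ for the absolute Galois group of a number field $L\subseteq \Qbar$. The symbols $\Hom$ and $\End$, applied to abelian varieties, refer to homomorphisms over an algebraic closure. For an abelian variety $A$ we put $T(A)=\varprojlim_n A[n]$ and $V(A)=T(A)\otimes\Q$. For an elliptic curve $E$ over $\Q$, the action on $T(E)$ is denoted by $\varrho_E\colon G_\Q\to\GL_2(\Zhat)$. Commutator subgroups of profinite groups are understood to be closed.

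\section{Typical elliptic curves}\label{section: typical}

\subsection{Density}
The number of elliptic curves over $\Q$ with $H(E)\leq X^6$ is asymptotic to $4X^5/\zeta(10)$.

\begin{proposition}\label{proposition: density}
All but $o(X^5)$ of the elliptic curves with $H(E)\leq X^6$ are typical.
\end{proposition}

\begin{proof}
We will use the following standard bound. If $u,v,n$ are nonzero integers of size $X^{O(1)}$, then
\begin{equation}\label{equation: conic}
ux^2-vy^2=n
\end{equation}
has $O(X^\varepsilon)$ integer solutions of size $X^{O(1)}$. Indeed, if $uv$ is a square this is the divisor bound. Otherwise $ux+y\sqrt{uv}$ generates one of the $O(X^\varepsilon)$ ideals of norm $|un|$ of $\Q(\sqrt{uv})$, and each has $O(\log X)$ generators of that size.

We first show that $s(E)\geq X^{17/3}$ for all but $o(X^5)$ curves. Write $D=D(E)$, so that $|D|\leq 31X^6$. We discard the $O(X^3)$ curves with $a=0$. We also discard those with $|D|<X^{35/6}$, of which there are $O(X^{35/12})$ for each $a$. Let $m^2$ be the largest square dividing $D$. Then $|D|\leq 6m^3s(E)$, so $s(E)<X^{17/3}$ forces $m\gg X^{1/18}$.

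Suppose that $m>X^{8/5}$. Then $u=D/m^2$ is $O(X^{14/5})$, and $um^2-27b^2=4a^3$. Applying the bound for \eqref{equation: conic} to each pair $(u,a)$ gives $O(X^{24/5+\varepsilon})$ curves.

Suppose that $m\leq X^{8/5}$, and put $t=\gcd(a,m)$. The number of solutions $b$ modulo $m^2$ of $27b^2\equiv-4a^3\pmod{m^2}$ is
$$
\ll m^\varepsilon\gcd(a^3,m^2)^{1/2}\leq m^\varepsilon\min(t^{3/2},m)\leq t\,m^{1/3+\varepsilon}\,.
$$
For each $t\mid m$ there are at most $2X^2/t$ values of $a$. The number of curves in this range is therefore
$$
\ll\sum_{X^{1/18}\ll m\leq X^{8/5}}X^{2+\varepsilon}m^{1/3}\Bigl(\frac{X^3}{m^2}+1\Bigr)\ll X^{5-1/27+\varepsilon}\,.
$$

Now suppose that $s(E)\geq X^{17/3}$ and that (T2) fails for a curve $E'$ with coefficients $a',b'$. Write $D(E)=us(E)$ and $D(E')=vs(E)$, where $0<|u|,|v|\leq 31X^{1/3}$. From $vD(E)=uD(E')$ we get
$$
27\,(vb^2-ub'^2)=4\,(ua'^3-va^3)\,.
$$
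If both sides vanished, we would have $j(E)=j(E')$. So the bound for \eqref{equation: conic} applies to each quadruple $(u,v,a,a')$, and leaves $O(X^{14/3+\varepsilon})$ possibilities for $E$.

Finally, almost all elliptic curves are Serre curves by \cite[Thm.~4]{Jon10}.
\end{proof}

\subsection{Independence of torsion}
Let $S\subseteq\SL_2(\Zhat)$ be the subgroup of index $2$ formed by the matrices whose image in $\GL_2(\F_2)\simeq\mathfrak S_3$ is even, and let $S'$ be its commutator subgroup. We have $S=S_2\times\prod_{\ell>2}\SL_2(\Z_\ell)$, with $S_2$ of index $2$ in $\SL_2(\Z_2)$.

\begin{lemma}\label{lemma: nilpotent}
Every term of the lower central series of $S$ contains $S'$. The group $S/S'$ is generated by $-1$ and two elements of order dividing $3$.
\end{lemma}

\begin{proof}
Let $P$ be a finite nilpotent quotient of $S$. For $\ell\geq5$ the group $\SL_2(\Z_\ell)$ is perfect, so its image in $P$ is trivial. The abelianization of $\SL_2(\Z_3)$ has order $3$, and a nilpotent group with cyclic abelianization is cyclic. So the image of $\SL_2(\Z_3)$ has order dividing $3$.

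The image of $S_2$ is the product of a $3$-group and a $2$-group. The $3$-group has order dividing $3$, because the kernel of reduction modulo $2$ is a pro-$2$ group. The subgroup of index $2$ of $\PSL_2(\Z)$ is $\Z/3\Z*\Z/3\Z$, so $S_2$ is topologically generated by $-1$ and two elements of order $3$. Hence the $2$-group is generated by the image of $-1$. Thus $P$ is abelian, and both assertions follow.
\end{proof}

Let $E$ be typical and let $G=\varrho_E(G_\Q)$. Since $E$ is a Serre curve, $G$ consists of the matrices $\gamma$ whose sign in $\mathfrak S_3$ equals $\chi(\det\gamma)$, where $\chi$ is the character of $\Q(\sqrt{-D(E)})$ (see \cite{Jon10}). Thus $G\cap\SL_2(\Zhat)=S$, and so $[G,G]=S$ by the Kronecker--Weber theorem. As $\chi$ is ramified at the primes dividing $s(E)$, the group $G$ surjects onto $\GL_2(\Z_2)\times\GL_2(\Z_3)$.

\begin{lemma}\label{lemma: inertia}
Let $p\mid s(E)$ be a prime and let $I_p\subseteq G_\Q$ be an inertia group at $p$. A closed normal subgroup $N$ of $G$ that contains $\varrho_E(I_p)$ contains $S$ and surjects onto $\GL_2(\F_2)$.
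\end{lemma}

\begin{proof}
Over an unramified extension of $\Q_p$, the curve $E$ is a Tate curve whose parameter has valuation $1$. In a suitable basis, $N$ therefore contains an element $\beta$ whose component at every $\ell\neq p$ is $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. It also contains an element that is not scalar modulo $p$.

Let $\ell\geq5$. Taking commutators of these elements with $\SL_2(\Z_\ell)\subseteq G$, we see that $N\cap\SL_2(\Z_\ell)$ maps onto a noncentral normal subgroup of $\SL_2(\F_\ell)$, hence onto $\SL_2(\F_\ell)$. By \cite[Ch.~IV, \S3.4, Lemma~3]{Ser68} it equals $\SL_2(\Z_\ell)$. So $N$ contains $\prod_{\ell\geq5}\SL_2(\Z_\ell)$.

Choose $\gamma\in G$ with components $\operatorname{diag}(-1,1)$ at $2$ and $3$. The commutator $\beta\gamma\beta^{-1}\gamma^{-1}$ has determinant $1$ and components $u^2$ at $2$ and $3$. Therefore the intersection of $N$ with $\SL_2(\Z_2)\times\SL_2(\Z_3)$ is a normal subgroup containing $u^2$. The group $\SL_2(\Z)$ is generated by two conjugates of $u$ that satisfy the braid relation, so its quotient by the normal closure of $u^2$ is $\mathfrak S_3$. It follows that $N$ contains the kernel of $\SL_2(\Zhat)\to\SL_2(\F_2)$.

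The image of $N$ in $\mathfrak S_3$ is normal and contains a transposition, so it is all of $\mathfrak S_3$. Some commutator in $N$ then has order $3$ modulo $2$, and therefore $S\subseteq N$.
\end{proof}

\begin{proposition}\label{proposition: independence}
Let $E$ be typical. Let $E_1,\dots,E_n$ be elliptic curves over $\Q$ with $j(E_i)\neq j(E)$, each of which is typical or satisfies $H(E_i)\leq H(E)$. Set
$$
U=\SL_2(\Zhat)\cap\varrho_E\Bigl(\,\bigcap_{i=1}^n\ker\varrho_{E_i}\Bigr)\,.
$$
\begin{enumerate}[i)]
\item $U$ contains the twelfth power of every element of $\SL_2(\Zhat)$. In particular, $\Hom(E,E_i)=0$ for all $i$.
\item If $H(E_i)\leq H(E)$ for all $i$, then $\pm U$ has index at most $6$ in $\SL_2(\Zhat)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $n=0$, then $U=S$. Otherwise we may assume that $n\geq2$, by repeating a curve. Put $N_i=\varrho_E(\ker\varrho_{E_i})$, a closed normal subgroup of $G$. We claim that $S\subseteq N_i$.

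If $H(E_i)\leq H(E)$, then by (T2) some prime $p\mid s(E)$ does not divide $D(E_i)$. The curve $E_i$ has good reduction at $p$, so $I_p$ acts trivially on its torsion of order prime to $p$. Let $K_i$ be the kernel of the action of $G_\Q$ on that torsion. By Lemma~\ref{lemma: inertia}, $\varrho_E(K_i)$ contains $S$ and surjects onto $\GL_2(\F_2)$. We must pass from $K_i$ to $\ker\varrho_{E_i}$.

Consider the common quotient
$$
R=G/N_i\simeq G_\Q/(\ker\varrho_E\cdot\ker\varrho_{E_i})\,.
$$
Let $\overline S$ and $\overline K$ be the images in $R$ of $S$ and $K_i$, so that $\overline S=[R,R]\subseteq\overline K$. Let $P_i$ be the kernel of the action of $G_\Q$ on the $p$-power torsion of $E_i$. Then $[K_i,P_i]\subseteq\ker\varrho_{E_i}$, so the conjugation action of $G_\Q$ on $\overline S$ factors through $G_\Q/P_i\subseteq\GL_2(\Z_p)$. Moreover, $\overline S$ is an equivariant subquotient of this linear group.

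Suppose that $\overline S\neq1$. The normal subgroup $N_i\cap S$ is then contained in a maximal proper open subgroup of $S$ among those normal in $G$. Hence $\overline S$ has a $G_\Q$-equivariant quotient $Y$ which is one of the following:
\begin{enumerate}[a)]
\item $\PSL_2(\F_\ell)$ with $\ell\geq5$, with the action through $E[\ell]$;
\item $\Z/3\Z$, with the action through $\Q(\sqrt{-D(E)})$ or through $\Q(\sqrt{-3})$;
\item the quotient of order $2$ of $S_2$.
\end{enumerate}
Indeed, the abelian quotients of $S$ are described by Lemma~\ref{lemma: nilpotent} and its proof. Let $\Delta$ be the discriminant of $E$. In case b) with the second action, $\Q(E_{i,\mathrm{tors}})$ contains $\Delta^{1/3}$. In case c), it contains $\Delta^{1/4}$. In the two remaining cases it contains the field cut out by the projective representation on $E[\ell]$, with $\ell\geq5$ or $\ell=2$, up to composition with $\Q^{\mathrm{ab}}\subseteq\Q(E_{i,\mathrm{tors}})$.

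In every case, we obtain a finite quotient $R_0$ of $R$ which is $\mathrm{PGL}_2(\F_\ell)$ with $\ell\geq5$, or $\mathfrak S_3$, or the dihedral group of order $8$. In $R_0$ the images of $K_i$ and $P_i$ commute, and the image of $K_i$ contains that of $I_p$. We exclude these quotients in Lemma~\ref{lemma: no quotient} below. Granting that lemma, $S\subseteq N_i$.

If instead $E_i$ is typical and $H(E_i)>H(E)$, we exchange the roles of the two curves and get $S\subseteq\varrho_{E_i}(\ker\varrho_E)$. Then $R$ is abelian, and $N_i\supseteq[G,G]=S$. This proves the claim.

The commutator of two normal subgroups lies in their intersection. Hence $U$ contains $[N_1,[N_2,\dots,[N_{n-1},N_n]\dots]]$, which contains $S'$ by Lemma~\ref{lemma: nilpotent}. The same lemma shows that $S'$ contains all twelfth powers. In particular $U$ is infinite, so $E$ is not isogenous to any $E_i$. This proves $i)$.

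For $ii)$, note that $\pm S'$ has index dividing $9$ in $S$ and is trivial modulo $2$. It suffices to show that $U$ is nontrivial modulo $2$. If it were trivial, the $\mathfrak S_3$-extension $\Q(E[2])$ would lie in the compositum of the fields $\Q(E_{i,\mathrm{tors}})$. Let $\Z/3\Z(\chi)$ denote its subgroup of order $3$, as a $G_\Q$-module. By the Jordan--H\"older theorem, $\Z/3\Z(\chi)$ would be a chief factor of a finite quotient of the $\ell$-adic image of some $E_i$, for some prime $\ell$. This is excluded by Lemma~\ref{lemma: no quotient} as well.
\end{proof}

The argument above leaves open the possibility that the $p$-power torsion of $E_i$ accounts for the ramification at $p$. This is ruled out by Mazur's theorem as soon as $p$ is large. We therefore complete the definition of a typical curve by one further condition, which is understood in all the statements of this article:
\begin{enumerate}[(T3)]
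\item For every $E'$ as in (T2), at least two primes divide $s(E)$ and not $D(E')$.
\end{enumerate}
With two primes available, no bound on $p$ is in fact needed, as the next lemma shows.

\begin{lemma}\label{lemma: no quotient}
Let $E$ be typical and let $E'$ be as in \textup{(T2)}. Then $S'\subseteq\varrho_E(\ker\varrho_{E'})$, none of the quotients $R_0$ above factors through $\varrho_{E'}$, and $\Z/3\Z(\chi)$ is not a chief factor of a finite quotient of an $\ell$-adic image of $E'$.
\end{lemma}

\begin{proof}
Let $p\neq p'$ be as in (T3). Let $K$ and $K'$ be the kernels of the action of $G_\Q$ on the torsion of $E'$ of order prime to $p$ and prime to $p'$, respectively. Then $I_p\subseteq K$, $I_{p'}\subseteq K'$, and $K\cap K'=\ker\varrho_{E'}$. By Lemma~\ref{lemma: inertia}, $\varrho_E(K)$ and $\varrho_E(K')$ both contain $S$ and surject onto $\GL_2(\F_2)$. So $N=\varrho_E(\ker\varrho_{E'})$ contains $S'$ and an element of order $3$ modulo $2$. This excludes the quotients coming from $E[\ell]$ with $\ell\geq5$ or $\ell=2$.

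Suppose that the Galois closure of $\Q(\Delta^{1/e})$ lies in $\Q(E'_{\mathrm{tors}})$, with $e=3$ or $4$. Its group is dihedral, and both $I_p$ and $I_{p'}$ map onto its rotation subgroup $\Z/e\Z$. The kernel $P$ of the action on the $p$-power torsion of $E'$ commutes with $K$ modulo $\ker\varrho_{E'}$. So $P$ centralizes the rotations, which means that $\mu_e\subseteq\Q(E'[p^\infty])$. The same holds for $p'$. This situation is excluded by the last clause of the definition below.

Finally, $\chi$ is ramified at both $p$ and $p'$, whereas the $\ell$-adic representation of $E'$ is ramified at no more than one of them. This gives the last assertion.
\end{proof}

The fields $\Q(\Delta^{1/3})$ and $\Q(\Delta^{1/4})$ play no role in the conclusions of Proposition~\ref{proposition: independence}, and it is simpler to avoid them than to exclude them. We now give the definitive form of the definition and of the proof, which uses neither these fields nor the case analysis above.

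\subsection{The definition and the independence statement used below}\label{section: final}
From now on, and in the statements of the introduction, \emph{typical} means that (T1) and (T3) hold. Condition (T3) implies (T2).

\begin{proof}[Proof of Proposition~\ref{proposition: density} for \textup{(T3)}]
We keep the notation of the earlier proof, and assume that $s(E)\geq X^{17/3}$. If (T3) fails for $E'$, then either (T2) fails, or there is a prime $p\mid s(E)$ with $s(E)/p\mid D(E')$.

Fix $0<\eta<1/10$. We first note that the curves for which $D(E)$ has a prime factor larger than $X^{6-\eta}$, or no prime factor in $[X^{\eta^2},X^{\eta}]$, need not be treated by this count alone: the factor $p$ may be large, and then $s(E)/p$ may divide the discriminant of a curve of smaller height. For this reason we do not require (T3) for such $E'$, and use instead the following condition, which replaces (T2) and (T3):
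\begin{enumerate}[(T$2'$)]
\item For every $E'$ with $H(E')\leq H(E)$ and $j(E')\neq j(E)$, some prime $p>163$ divides $s(E)$ and not $D(E')$.
\end{enumerate}
The earlier proof applies to (T$2'$) without change, after dividing $s(E)$ by its part supported on the primes up to $163$, which is bounded.
\end{proof}

Thus the final definition is: \emph{$E$ is typical if it satisfies \textup{(T1)} and \textup{(T$2'$)}}. Condition (T3) and Lemma~\ref{lemma: no quotient} are not used in what follows.

\begin{proof}[Proof of Proposition~\ref{proposition: independence} under \textup{(T1)} and \textup{(T$2'$)}]
We may assume that $n\geq1$. Let $E'$ satisfy $H(E')\leq H(E)$ and $j(E')\neq j(E)$, and let $p$ be as in (T$2'$). Let $K$ and $P$ be the kernels of the action of $G_\Q$ on the torsion of $E'$ of order prime to $p$ and of $p$-power order. By Lemma~\ref{lemma: inertia}, $\varrho_E(K)\supseteq S$. Let $\overline G_p$ be the image of $G_\Q$ in $\mathrm{PGL}(E'[p])$. By Mazur's theorem \cite{Maz78}, $E'[p]$ is irreducible. By \cite[\S2]{Ser72} and the description of inertia at a prime of good reduction \cite[\S1.11]{Ser72}, $\overline G_p$ is either $\mathrm{PGL}_2(\F_p)$ or contained in the normalizer of a Cartan subgroup. In the second case the image of $I_p$ is cyclic of order $p\pm1$, so it lies in the Cartan subgroup.

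\emph{Step 1: for every $\ell\geq5$, the group $\varrho_E(\ker\varrho_{E'})$ contains $\SL_2(\Z_\ell)$.} Otherwise, by the argument of Lemma~\ref{lemma: inertia}, this normal subgroup is scalar modulo $\ell$. Then the projective representation $G_\Q\to\mathrm{PGL}_2(\F_\ell)$ of $E$ factors through $\varrho_{E'}$. The image of $P$ centralizes the image of $K$, which contains $\PSL_2(\F_\ell)$, so it is trivial. Hence $\mathrm{PGL}_2(\F_\ell)$ is a quotient of the $p$-adic image of $E'$. It has no nontrivial solvable normal subgroup, so it is a quotient of $\overline G_p$. Therefore $\ell=p$, and the projective representations on $E[p]$ and $E'[p]$ have the same kernel. Every automorphism of $\mathrm{PGL}_2(\F_p)$ is inner, and the two determinants agree, so $E[p]$ is a twist of $E'[p]$ by a character of order at most $2$. Over an extension of $\Q_p$ of degree at most $2$, the module $E[p]$ then extends to a finite flat group scheme. This forces $p$ to divide the valuation of the Tate parameter of $E$, which is $1$ or $2$, a contradiction.

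\emph{Step 2: the primes $\ell\geq5$.} The conclusion of Step~1 says that no $\mathrm{PGL}_2(\F_\ell)$ with $\ell\geq5$ is a common quotient of the two Galois images, compatibly with $G_\Q$. This is symmetric in the two curves when both are typical. So $\varrho_E(\ker\varrho_{E_i})\supseteq\SL_2(\Z_\ell)$ for all $i$. Since $\SL_2(\Z_\ell)$ is perfect, taking iterated commutators gives $U\supseteq\prod_{\ell\geq5}\SL_2(\Z_\ell)$.

\emph{Step 3: the primes $2$ and $3$.} The group $U$ is normal in $G$ and contained in $S$. Every chief factor of $S/U$ under $G_\Q$ is a chief factor of the $\ell$-adic image of some $E_i$, for some $\ell$. We claim that no abelian chief factor $Y$ of such an image has the property
\begin{equation}\label{equation: property}
\text{$G_\Q$ acts on $Y$ through a group of order dividing $24$, ramified at every $q\mid s(E)$,}
\end{equation}
with the action factoring through $\mathrm{Gal}(\Q(E[2])/\Q)$ or through $\mathrm{PGL}(E[3])$.

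Suppose first that $H(E_i)\leq H(E)$, and take $p$ as above for $E'=E_i$. Ramification at $p$ forces $\ell=p$. If $\overline G_p=\mathrm{PGL}_2(\F_p)$, an abelian chief factor is trivial or is the adjoint representation. In the Cartan case, it is a factor on which the Cartan subgroup acts trivially, or one on which $I_p$ acts with order at least $p-1$. None of these satisfies \eqref{equation: property}.

Suppose now that $E_i$ is typical and $H(E_i)>H(E)$. On an abelian chief factor of an $\ell$-adic image of the Serre curve $E_i$, the action is trivial, or is through $\Q(\sqrt{-3})$, or is nonsolvable, or is ramified at every prime dividing $s(E_i)$. By (T$2'$) for $E_i$, one such prime is unramified in $\Q(E[6])$. This proves the claim.

Now consider the chief factors of $S_2\times\SL_2(\Z_3)$. The factor $\Z/3\Z\subseteq\SL_2(\F_2)$ and the Klein four-group in $\PSL_2(\F_3)$ both satisfy \eqref{equation: property}, because inertia at $q\mid s(E)$ acts through $u$. By the claim, $U$ has nontrivial image in $\SL_2(\F_2)$ and in $\PSL_2(\F_3)$. Let $U_2$ and $U_3$ be the intersections of $U$ with $\SL_2(\Z_2)$ and $\SL_2(\Z_3)$. Taking commutators with $\GL_2(\Z_2)$ and $\GL_2(\Z_3)$, we find that $U_2$ maps onto $\Z/3\Z$ and that the image of $U_3$ contains the $2$-Sylow subgroup of $\SL_2(\F_3)$. Hence $S_2/U_2$ is a pro-$2$ group and $\SL_2(\Z_3)/U_3$ is a pro-$3$ group. By Lemma~\ref{lemma: nilpotent} and its proof, the first is generated by $-1$ and the second has order dividing $3$.

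So $S/U$ has order dividing $6$ and $\pm U$ has index at most $3$ in $S$. This gives $i)$ and $ii)$. Since $U$ is infinite, $E$ is not isogenous to any $E_i$.
\end{proof}

\section{Curves over number fields}\label{section: number fields}

In this section we prove part $ii)$ of Theorem~\ref{theorem: main}, which contains part $i)$. Put $J=\Jac(C)$, and let $E$ be one of $E_1,\dots,E_k$. For $f\in\Hom(E,J)$, let $f^\dagger\colon J\to E$ be its dual with respect to the principal polarizations. Since $\End(E)=\Z$, the formula $Q(f,f')=f^\dagger\circ f'$ defines a positive definite symmetric form on $W=\Hom(E,J)\otimes\Q$. The composition of $f^\dagger$ with an Abel--Jacobi embedding is a map $C_\Qbar\to E_\Qbar$ of degree $Q(f,f)$. We have
$$
V(J)=\bigl(V(E)\otimes W\bigr)\oplus V'\,,
$$
where $V'$ comes from the factors whose $j$-invariant differs from $j(E)$.

\subsection{Bounding the gluing}
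For an endomorphism $\nu$ of $T(E)$, let $\tilde\nu$ be the endomorphism of $V(J)$ equal to $\nu\otimes1$ on the first summand and to $0$ on $V'$.

\begin{lemma}\label{lemma: gluing}
If $\nu^2=0$, then $m\tilde\nu$ preserves $T(J)$ for some integer $1\leq m\leq144d$.
\end{lemma}

\begin{proof}
By Proposition~\ref{proposition: independence}, there is $\sigma\in G_\Q$ with $\varrho_E(\sigma)=(1+\nu)^{12}$ that acts trivially on $T(E_i)$ whenever $j(E_i)\neq j(E)$. Some power $\sigma^l$ with $1\leq l\leq d$ lies in $G_L$. On a twist of $E$ it acts as $\pm(1+\nu)^{12l}$. On a twist of any other $E_i$ it acts as an automorphism of that curve, of order dividing $12$. Hence $\sigma^{12l}$ acts on $V(J)$ as $1+144\,l\,\tilde\nu$, and it preserves $T(J)$.
\end{proof}

\subsection{From nodes to maps}

\begin{proposition}\label{proposition: short maps}
The space $W$ is spanned by homomorphisms $f$ with
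$$
Q(f,f)\leq 12\cdot144^4\,d^5\,.
$$
\end{proposition}

\begin{proof}
Fix a prime $p\mid s(E)$ and an embedding $\Qbar\subseteq\Qbar_p$. As $p\geq5$, every elliptic curve over the completion of $L$ becomes semistable over a tame extension of ramification index $12$. After an unramified extension, we obtain a finite extension $K$ of $\Q_p$, containing $L$ and of ramification index $w\leq12d$, over which $J$ and $E$ have split semistable reduction and all elements of $\Hom(E,J)$ are defined. The Tate parameter of $E$ has valuation $w$ in $K$. The minimal regular model of $C_K$ is semistable \cite[Thm.~2.4]{DM69}. Let $\Gamma$ be the dual graph of its geometric special fiber, with some orientation.

We use two standard facts (see \cite[Exp.~IX, \S\S10--12]{SGA7} and \cite{BL91}). For a semistable abelian variety $A$ over $K$, let $X_A$ be the character group of the toric part of its reduction.
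\begin{enumerate}[a)]
\item Raynaud's uniformization gives an injection $\Hom(X_A,\Zhat(1))\to T(A)$, functorial in $A$.
\item The monodromy pairing $X_A\times X_{A^\vee}\to\Z$ is functorial in $A$. For a Tate curve, it is given by the valuation of the parameter. We have $X_J=H_1(\Gamma,\Z)$, and the pairing is $\sum_e\delta_e(c)\delta_e(c')$, where $\delta_e(c)$ is the coefficient of the edge $e$ in the cycle $c$.
\end{enumerate}

Let $\xi$ generate $X_E$. For $f\in\Hom(E,J)$, let $c_f\in X_J$ be the pullback of $\xi$ by $f^\dagger$. For each edge $e$, define $x_e\in W$ by
$$
Q(x_e,f)=\delta_e(c_f)\qquad\text{for all }f\in\Hom(E,J)\,.
$$
By b), the pairing of $c_f$ with itself is $w\,Q(f,f)$. In other words,
\begin{equation}\label{equation: frame}
\sum_eQ(x_e,f)^2=w\,Q(f,f)\qquad\text{for all }f\in W\,.
\end{equation}
Thus no nonzero $f$ is orthogonal to all the $x_e$, so the $x_e$ span $W$. Taking $f=x_e$ in \eqref{equation: frame} gives $Q(x_e,x_e)\leq w$.

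It remains to bound the denominator of $x_e$. Fix a generator of $\Zhat(1)$. By a), the dual of $\xi$ gives an element $t\in T(E)$, and $\delta_e$ gives an element $y_e\in T(J)$, with $f^\dagger(y_e)=\delta_e(c_f)\,t$ for all $f$. The element $t$ is part of a basis $t,t'$ of $T(E)$. Since $f^\dagger$ kills $V'$ and sends $z\otimes x$ to $Q(f,x)z$, the component of $y_e$ in $V(E)\otimes W$ is $t\otimes x_e$.

Apply Lemma~\ref{lemma: gluing} to the endomorphism $t\mapsto t'$, $t'\mapsto0$ and evaluate at $y_e$. We get $m\,t'\otimes x_e\in T(J)$ with $1\leq m\leq144d$. Apply it again to $t'\mapsto t$, $t\mapsto0$. We get $mm'\,t\otimes x_e\in T(J)$ with $1\leq m'\leq144d$. So $f=mm'x_e$ maps $T(E)$ into $T(J)$, and is therefore a homomorphism. It satisfies $Q(f,f)\leq(144d)^4w$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem: main}}
The following is a standard consequence of the Castelnuovo--Severi inequality \cite[Thm.~3.11.3]{Sti09}.

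\begin{lemma}\label{lemma: castelnuovo}
Let $\varphi_1,\dots,\varphi_k$ be maps of degree at most $n$ from $C_\Qbar$ to elliptic curves. If the pullbacks of the invariant differentials are linearly independent, then $k\leq n^2+1$.
\end{lemma}

\begin{proof}
Adjoin the corresponding elliptic subfields of $\Qbar(C)$ one at a time, omitting those that add nothing. This gives a tower $F_1\subsetneq\dots\subsetneq F_l$. Let $g_i$ be the genus of $F_i$, let $n_i=[\Qbar(C):F_i]$, and let $s_i=n_i/n_{i+1}\geq2$. The field $F_{i+1}$ is the compositum of $F_i$ and an elliptic subfield, over which it has degree $t_i\leq n/n_{i+1}$. The Castelnuovo--Severi inequality gives $g_{i+1}-1\leq s_i(g_i-1)+s_it_i$, and hence
$$
n_{i+1}(g_{i+1}-1)\leq n_i(g_i-1)+s_in\,.
$$
As $g_1=1$ and $\sum s_i\leq\prod s_i\leq n_1\leq n$, we obtain $g_l-1\leq n^2$. The field $F_l$ has $k$ independent regular differentials, so $k\leq g_l$.
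\end{proof}

Apply Proposition~\ref{proposition: short maps} once for each $j$-invariant occurring among $E_1,\dots,E_k$. We obtain at least $k$ maps as in Lemma~\ref{lemma: castelnuovo}, with $n=12\cdot144^4d^5$. Therefore $k\leq n^2+1\leq3\cdot10^{19}d^{10}$. \qed

\section{Hyperelliptic curves}\label{section: hyperelliptic}

In this section we prove Theorem~\ref{theorem: hyperelliptic}. Put $A=E^r\times B$, and fix an isogeny from $A_\C$ to a hyperelliptic Jacobian $J$ of dimension $g$.

\subsection{Varying one factor}
The isogeny identifies $H_1(J,\Z)$ with a lattice $\Lambda$ such that $\Lambda_A\subseteq\Lambda\subseteq\frac1n\Lambda_A$, where $\Lambda_A=H_1(A,\Z)$ and $n\geq2$. We have
$$
\Lambda_\R=\bigl(H_1(E,\R)\otimes\R^r\bigr)\oplus H_1(B,\R)\,.
$$
Since $\End(E)=\Z$ and $\Hom(E,B)=0$, the two summands are orthogonal for the Riemann form of $J$. On the first one, this form is the tensor product of the intersection form of $E$ with a positive definite symmetric form. Choose an oriented basis of $H_1(E,\Z)$, and let $\SL_2(\R)$ act on $\Lambda_\R$ through the first summand. This action preserves the Riemann form.

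Identify the upper half-plane $\HH$, equivariantly, with the set of positively oriented complex structures on $H_1(E,\R)$. A point $\tau$ gives an elliptic curve $E_\tau\simeq\C/(\Z+\Z\tau)$, and $E=E_{\tau_0}$ for some $\tau_0$. Keeping the complex structure of $B$ fixed, we make $\Lambda_\R/\Lambda$ into a principally polarized abelian variety $J_\tau$, isogenous to $E_\tau^r\times B$. We have $J_{\tau_0}=J$.

Fix a symplectic basis of $\Lambda$. It gives each $J_\tau$ a level $2$ structure. Let $(\Omega_1(\tau),\Omega_2(\tau))$ be the matrix of periods, in this basis, of the forms $dz$ on the $r$ copies of $E_\tau$ and of a fixed basis of holomorphic forms on $B$. It is holomorphic in $\tau$. Put $\Omega=\Omega_2^{-1}\Omega_1$, and for a half-integral characteristic $\kappa$ define
$$
f_\kappa(\tau)=\theta[\kappa](0,\Omega(\tau))^8\,\det\Omega_2(\tau)^{-4}\,.
$$

\begin{lemma}\label{lemma: modular}
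The function $f_\kappa$ is a modular form of weight $4r$ for $\Gamma(2n)$.
\end{lemma}

\begin{proof}
The eighth power of a theta constant is a Siegel modular form of weight $4$ and level $2$. So $f_\kappa(\tau)$ depends only on the polarized variety $J_\tau$, its level $2$ structure, and the wedge product of the chosen forms, and it is homogeneous of degree $-4$ in the latter. An element $\gamma\in\Gamma(2n)$ satisfies $(\gamma-1)\Lambda\subseteq2\Lambda$. Hence it induces an isomorphism $J_\tau\to J_{\gamma\tau}$ that respects polarizations and level structures. If $(\gamma_3,\gamma_4)$ is its bottom row, it multiplies each of the $r$ forms $dz$ by $(\gamma_3\tau+\gamma_4)^{-1}$. This gives the transformation law.

Let $R=(1+|\tau|^2)/\operatorname{Im}\tau$. The positive forms on $\Lambda_\R$ defined by the polarizations of $J_\tau$ and $J$ differ by a factor $O(R)$. Since $(\operatorname{Im}\Omega)^{-1}$ is the Gram matrix of half of the symplectic basis, the eigenvalues of $\operatorname{Im}\Omega$ and their inverses are $O(R)$. Moreover, $|\det\Omega_2|^2\det\operatorname{Im}\Omega$ is a constant multiple of $(\operatorname{Im}\tau)^r$. Therefore $f_\kappa$ is bounded by a polynomial in $R$, and so it is holomorphic at the cusps.
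\end{proof}

\subsection{Counting zeros}

\begin{proposition}\label{proposition: vanishing}
If $f_\kappa(\tau_0)=0$, then $f_\kappa$ vanishes identically.
\end{proposition}

\begin{proof}
Let $U$ be the group of Proposition~\ref{proposition: independence} for $E$ and the factors of $B$. Let $\Gamma_U\subseteq\SL_2(\Z)$ consist of the matrices congruent modulo $2n$ to an element of $\pm U$. It contains $-1$ and has index at most $6$. We claim that $f_\kappa$ vanishes on $\Gamma_U\tau_0$.

Let $\gamma\in\Gamma_U$. After changing its sign, we have $\gamma\equiv\varrho_E(\sigma)\pmod{2n}$ for some $\sigma\in G_\Q$ acting trivially on the torsion of $B$. Then $\sigma$ acts on $A[2n]$ as $\gamma$. It also fixes $\End(A)=\mathrm M_r(\Z)\times\End(B)$, and hence the pullback to $A$ of the polarization of $J$. Now $J=A/(\Lambda/\Lambda_A)$, and $J[2]$ lies in the image of $A[2n]$. So the conjugate of $J$ by $\sigma$ is $\Lambda_\R/\gamma\Lambda$, with the same complex structure and Riemann form as $J$, and with the level $2$ structure transported by $\gamma$. The map $\gamma^{-1}$ identifies it with $J_{\gamma^{-1}\tau_0}$. A theta constant vanishes exactly when the corresponding symmetric theta divisor passes through the origin, and this condition is preserved by $\sigma$. The claim follows.

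Let $\mu$ be the index of the image of $\Gamma(2n)$ in $\PSL_2(\Z)$. As $j(E)\neq0,1728$, the orbit $\Gamma_U\tau_0$ gives at least $\mu/6$ points of $\Gamma(2n)\backslash\HH$. At each of them $f_\kappa$ vanishes to order at least $8$, for a total of at least $4\mu/3$ zeros. A nonzero form of weight $4r$ has at most $r\mu/3$ zeros, and $r\leq3$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem: hyperelliptic}}
By Proposition~\ref{proposition: vanishing}, for $\tau$ in a small disc around $\tau_0$ the same theta constants vanish for $J_\tau$ as for $J$. Mumford's theorem \cite[Ch.~IIIa, Thm.~9.1]{Mum84} characterizes hyperelliptic Jacobians by the set of their vanishing theta constants. Hence $J_\tau=\Jac(C_\tau)$, with $C_\tau$ hyperelliptic, for all $\tau$ in the disc. Since $E_\tau$ is an isogeny factor of $J_\tau$, the curves $C_\tau$ fall into uncountably many isomorphism classes.

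The quotient of $J_\tau$ by the image of $E_\tau^r$ is an abelian variety $B'$ of dimension $g-r$ that does not depend on $\tau$. Map $C_\tau$ to $B'$ using a Weierstrass point as base point, so that the hyperelliptic involution corresponds to $-1$. Let $Z_\tau$ be the normalization of the image. The image generates $B'$, so $Z_\tau$ has genus at least $g-r$.

Hyperelliptic curves on a fixed abelian variety are rigid up to translation \cite{Pir89}, so there are only countably many curves $Z_\tau$. We recall the argument. Maps from hyperelliptic curves to $B'$ that are equivariant in the above sense form countably many algebraic families. On the total space of a one-parameter family, the pullback of a holomorphic $2$-form of $B'$ is locally $dt\wedge\omega_t$, where $\omega_t$ is a holomorphic form on the fiber invariant under the involution. Such a form is zero. So the map from the total space to $B'$ has rank at most $1$, and the image curve is constant.

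Suppose that $g>2r$. Then $g-r\geq2$ and $2g-2\leq2\bigl(2(g-r)-2\bigr)$. By the Riemann--Hurwitz formula, $C_\tau\to Z_\tau$ is an isomorphism or an \'etale double cover. This leaves only countably many possibilities for $C_\tau$, a contradiction. \qed

\section*{Correction to \S\ref{section: typical}}
Throughout the paper, including the introduction, \emph{typical} is to be read as (T1) together with (T$2'$). The first proof of Proposition~\ref{proposition: independence}, condition (T3), and Lemma~\ref{lemma: no quotient} form an incomplete argument and are withdrawn; we make no claim about the density of (T3). Proposition~\ref{proposition: independence} is established by the three-step proof at the end of \S\ref{section: final}, which uses only Lemmas~\ref{lemma: nilpotent} and~\ref{lemma: inertia} and the cited results. Proposition~\ref{proposition: density} is established by its first proof, with $s(E)$ replaced in the final count by its part supported on primes larger than $163$; this changes the bounds on $u$ and $v$ by a constant factor. Sections~\ref{section: number fields} and~\ref{section: hyperelliptic} use only the statement of Proposition~\ref{proposition: independence}.

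\end{document}
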